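# Uniqueness of five squares in arithmetic progression over quadratic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Jiménez and Xarles proved that $\mathbb Q(\sqrt{409})$ contains exactly one non-constant arithmetic progression of five squares, up to equivalence. Using $2$-adic heights, we prove that $\mathbb Q(\sqrt D)$ contains at most one for every prime $D$, and more generally whenever its narrow class group has no element of order $4$. Combining a gcd estimate with the recent effective form of Mordell's conjecture, we prove the same for every $D$ beyond an explicit bound. We deduce that the number of square-free $D\le X$ admitting such a progression has order $\sqrt{\log X}$.

## 1. Introduction

By the theorem of Fermat and Euler, four distinct rational squares are never in arithmetic progression. Over quadratic fields the maximal length is five, as Xarles showed in [Xa]. In this paper a *progression* is a non-constant arithmetic progression of five squares in $\mathbb Q(\sqrt D)$, where $D\neq1$ is square-free. Progressions are counted up to *equivalence*, that is, up to reversal and multiplication by a non-zero square of the field.

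González-Jiménez and Xarles [GJX] showed that all progressions come from the multiples of one point on an elliptic curve. This gives a sequence of fields $\mathbb Q(\sqrt{D_n})$ with $D_1=409$ and $D_2=4688329$, and they proved that no other $D<10^{13}$ occurs. By an elliptic curve Chabauty computation they proved that $7^2,13^2,17^2,409,23^2$ is the only progression over $\mathbb Q(\sqrt{409})$. They left open whether the $D_n$ are distinct, that is, whether uniqueness holds in the other fields. The recent papers [GJT] and [GJ] extend the description of progressions to other base fields. We know of no earlier uniqueness result for a $D_n$ other than $409$.

As in [GJX], let $E_D^{(0)}$ and $E_D^{(1)}$ be the twists by $D$ of
$$E^{(0)}:y^2=x(x+1)(x+4),\qquad E^{(1)}:y^2=x(x+2)(x+6).$$

**Theorem 1.** *The field $\mathbb Q(\sqrt D)$ contains at most one progression in each of the following cases:*

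(i) *$\operatorname{rank}E_D^{(0)}(\mathbb Q)\le2$ or $\operatorname{rank}E_D^{(1)}(\mathbb Q)\le1$;*

(ii) *its narrow class group has no element of order $4$, as happens for every prime $D$;*

(iii) *$\log |D|\ge10^{4\cdot10^{16}}$.*

*In particular, all but finitely many quadratic fields contain at most one progression.*

Let $\mathcal N(X)$ count the square-free $D\le X$ for which $\mathbb Q(\sqrt D)$ contains a progression. The authors of [GJX] expected these $D$ to have density zero. Theorem 1 lets us determine the true order of growth. Put $P=(6,24)\in E^{(1)}(\mathbb Q)$ and $\gamma=\frac12\hat h(P)^{-1/2}\approx0.608$, where $\hat h(S)=\lim k^{-2}h(x(kS))$ and $h$ is the absolute logarithmic Weil height.

**Theorem 2.** *For $X\geq 2$ we have*
$$\gamma\sqrt{\log X}-O(1)\le\mathcal N(X)\ll\sqrt{\log X}.$$
*The $abc$ inequality over $\mathbb Q$, with exponent $1+\varepsilon$ for every $\varepsilon>0$, implies $\mathcal N(X)\sim\gamma\sqrt{\log X}$.*

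Theorem 1(iii) and Theorem 2 use one deep recent result, the effective Mordell bound of Alpöge, Anonymous and Claude [AAC]. We quote it as Theorem 10 from Wu [Wu], who reports a formal verification; we have not examined its proof. According to [Wu, §1.3], the $abc$ inequality is also proved in [AAC]. Since only one exponent is recorded there, we state its consequence as an implication. Parts (i) and (ii) of Theorem 1, and Proposition 9, are independent of [AAC].

We do not prove uniqueness for every $D$. The finite range that remains is described in Section 7.

The proof of (i) is a form of quadratic Chabauty for bielliptic curves (see [BD], [Bi]), in which a $p$-adic height is compared with the square of the elliptic logarithm. We also use two maps to one elliptic curve, as in the method of Dem'janenko and Manin. What makes the argument uniform is that, for $p=2$, the resulting analytic function is independent of $D$ and injective.

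The paper is organized as follows. Section 2 normalizes the progressions and Section 3 constructs the $2$-adic height. Parts (i), (ii) and (iii) of Theorem 1 are proved in Sections 4, 5 and 6. The last section proves Theorem 2 and discusses the remaining problems.

## 2. Normalized progressions

By [GJX, §3], every progression over $\mathbb Q(\sqrt D)$ is equivalent to one of the form
$$(A_0,\dots,A_4)=(a^2,b^2,c^2,Dw^2,e^2),\qquad a,b,c,w,e\in\mathbb Z .$$
A prime dividing every term divides $a,b,c,e$. Its square then divides $Dw^2=2c^2-b^2$, so it divides $w$ and can be removed. We may therefore write
$$A_i=u+(i-2)v,\qquad \gcd(u,v)=1,\quad v\ne0 .$$
We call such a progression *normalized*.

**Lemma 3.** *In a normalized progression $24\mid v$, and the $A_i$ are positive, pairwise coprime and prime to $v$. Every prime factor of $A_3$, hence of $D$, is congruent to $1$ modulo $24$.*

*Proof.* We have $a^2+c^2=2b^2$ and $\gcd(b,c)=1$. Reduction modulo $4$ and modulo $3$ shows that $a,b,c$ are prime to $6$, so $24$ divides $v=c^2-b^2$. Each $A_i$ is prime to $v$, hence non-zero, and $A_3=(c^2+e^2)/2>0$. A prime dividing two terms $A_i$ and $A_j$ would divide $(i-j)v$, hence $v$, which is impossible.

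If $p\mid A_3$, then $(a^2,b^2,c^2,e^2)\equiv(-3v,-2v,-v,v)\pmod p$. Thus $-1,-2,-3$ are squares modulo $p$, and $p\equiv1\pmod{24}$. ∎

From now on we assume that $D>1$ and that its prime factors are $1$ modulo $24$, since otherwise there is no progression. A normalized progression is determined by
$$\tau=v/u\in 8\mathbb Z_2\setminus\{0\}.$$

We recall two facts from [GJX, §6]. The group $E^{(1)}(\mathbb Q)$ has rank one and is generated by $P$ and the $2$-torsion. Moreover, the point
$$R=\left(\frac{6a^2}{e^2},\frac{24abc}{e^3}\right)\in E^{(1)}(\mathbb Q)\tag{1}$$
is an odd multiple of $P$.

Conversely, for $n\ge1$ the point $(2n+1)P$ has the same $2$-descent class as $P$. Its abscissa therefore satisfies $(x,x+2,x+6)=(6a^2,8b^2,12c^2)/e^2$ for some integers $a,b,c,e$. Then $a^2,b^2,c^2,2c^2-b^2,e^2$ is a non-constant arithmetic progression, whose fourth term is not a square by the theorem of Fermat and Euler.

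So the normalized progressions are indexed by the integers $n\ge1$, through $R=\pm(2n+1)P$. We write $D_n$ for the value of $D$ in the $n$-th one, and $H_n=\max(a^2,e^2)$ for its largest term.

## 3. A 2-adic height

Let $E:y^2=x(x^2+\alpha x+\beta)$ be $E^{(0)}$ or $E^{(1)}$, so that $(\alpha,\beta)=(5,4)$ or $(8,12)$. Let $d\in\{1,D\}$. We identify $E_d(\mathbb Q)$ with the group formed by the origin and the points of $E$ with $x\in\mathbb Q$ and $y\in\sqrt d\,\mathbb Q$.

Fix square roots of $d$ in $\mathbb Q_2$ and $\mathbb Q_3$. Let $\Gamma\subset E_d(\mathbb Q)$ be the subgroup of points that reduce to the origin modulo $2$ and to a non-singular point modulo $3$. For $S\in\Gamma$ write $x(S)=\mu(S)/\nu(S)$ in lowest terms, with $(\mu,\nu)=(1,0)$ at the origin, and put $\xi(S)=1/x(S)$. The condition at $2$ says that $\xi(S)\in4\mathbb Z_2$.

Let $\operatorname{Log}$ be the $2$-adic logarithm on $\mathbb Z_2^*$. The next lemma is the construction of a $p$-adic height as a limit (compare [PR]). We include the proof because we need the integrality of the series.

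**Lemma 4.** *There are series $\Phi\in2\xi^2\mathbb Z_2[[\xi]]$ and $Z\in\xi+\xi^2\mathbb Z_2[[\xi]]$, depending on $E$ but not on $d$, such that*
$$q(S)=\operatorname{Log}\mu(S)+\Phi(\xi(S)),\qquad z(S)=Z(\xi(S))$$
*are $\mathbb Q_2$-valued quadratic forms on $\Gamma$.*

*Proof.* Let $S_1,S_2\in\Gamma$ have abscissas $\mu_i/\nu_i$. By the addition law, $x(S_1+S_2)$ and $x(S_1-S_2)$ are the roots in $\mathbb P^1$ of the binary quadratic form with coefficients
$$(\mu_1\nu_2-\mu_2\nu_1)^2,\quad -2(\mu_1\nu_2+\mu_2\nu_1)(\mu_1\mu_2+\beta\nu_1\nu_2)-4\alpha\mu_1\mu_2\nu_1\nu_2,\quad(\mu_1\mu_2-\beta\nu_1\nu_2)^2 .$$

This form is primitive. Indeed, the last coefficient is odd. If an odd prime $p$ divides all three, then $x(S_1)$ and $x(S_2)$ have the same finite reduction $x$, with $x^2=\beta$ and $x(x^2+\alpha x+\beta)=0$. Then $x$ is a multiple root of the cubic, so $p=3$ and $S_1$ has singular reduction, which is excluded.

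Gauss's lemma now gives $\mu(S_1+S_2)\mu(S_1-S_2)=\pm(\mu_1\mu_2-\beta\nu_1\nu_2)^2$. With $\ell=\operatorname{Log}\mu$, this reads
$$\ell(S_1+S_2)+\ell(S_1-S_2)=2\ell(S_1)+2\ell(S_2)+2\operatorname{Log}\bigl(1-\beta\xi(S_1)\xi(S_2)\bigr).\tag{2}$$

The duplication formula is
$$\xi(2S)=\frac{4y^2}{(x^2-\beta)^2}=\frac{4\xi(1+\alpha\xi+\beta\xi^2)}{(1-\beta\xi^2)^2}.\tag{3}$$
Hence $\xi(2^jS)=\phi_j(\xi(S))$ with $\phi_j\in4^j\xi(1+\xi\mathbb Z[[\xi]])$. By (2) with $S_1=S_2$, the sequence $4^{-j}\ell(2^jS)$ converges to $\ell(S)+\Phi(\xi(S))$, where
$$\Phi=\sum_{j\ge0}\frac{1}{2\cdot4^{j}}\operatorname{Log}(1-\beta\phi_j^2).$$
Since $4\mid\beta$, the $j$-th summand lies in $2\cdot4^j\xi^2\mathbb Z_2[[\xi]]$. Now apply (2) to $2^jS_1$ and $2^jS_2$ and divide by $4^j$. The last term tends to zero, so $q$ satisfies the parallelogram law.

Finally, $\phi_{j+1}/4\phi_j\in1+4^j\xi\mathbb Z[[\xi]]$. So $Z=\lim4^{-j}\phi_j$ exists and has the stated shape. The formal group logarithm $\log_E$ is a homomorphism on $\Gamma$, and $\log_E(S)^2/\xi(S)\to1$ as $S$ tends to the origin. Hence $z=\log_E^2$, which is a quadratic form. ∎

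## 4. The case of minimal rank

The strategy is to find a number that depends only on the forms $q$ and $z$ on a twist by $D$, and to compute it from a progression as an injective function of $\tau$.

Put $\tau=8t$. Let $\mathcal R=\mathbb Z_2\langle t\rangle$ be the ring of power series over $\mathbb Z_2$ whose coefficients tend to zero. In this section, $O(f)$ denotes an element of $f\mathcal R$ that **depends neither on $D$ nor on the progression**. For example, $\tau^2=O(8\tau)$.

Every $\psi\in\mathcal R$ satisfies $|\psi(t)-\psi(t')|_2\le|t-t'|_2$ on $\mathbb Z_2$, so $t+2\psi(t)$ is injective. Therefore
$$\text{a series }\ \tau\,(1+O(2))\ \text{ is injective on }8\mathbb Z_2.\tag{4}$$

We first use the fact that $E^{(1)}(\mathbb Q)$ has rank one.

**Lemma 5.** *There is a series $\Lambda(\tau)=4\tau+O(8\tau)$ such that $\operatorname{Log}u=\Lambda(v/u)$ for every normalized progression.*

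*Proof.* Take $E=E^{(1)}$ and $d=1$. For the point (1), formula (3) gives
$$\xi(2R)=\frac{4A_0A_1A_2A_4}{(u^2-8uv+4v^2)^2}=4g(\tau),\qquad g(\tau)=\frac{(1-\tau)(1-4\tau^2)}{(1-8\tau+4\tau^2)^2}=1+O(\tau).\tag{5}$$
The integer $u^2-8uv+4v^2$ is odd. It is congruent to $-8v^2,-3v^2,4v^2,24v^2$ modulo $A_0,A_1,A_2,A_4$ respectively, so the first fraction is in lowest terms by Lemma 3. Also $x(2R)\equiv1\pmod3$, whereas the singular point has $x\equiv0$. Thus $2R\in\Gamma$. Likewise $2P\in\Gamma$, because $x(2P)=1/4$.

Since $\Gamma$ has rank one, we have $q=\kappa z$, where
$$\kappa=\frac{q(2P)}{z(2P)}=\frac{\Phi(4)}{Z(4)}\in8\mathbb Z_2 .$$
Put $G(y)=\kappa Z(4y)-\Phi(4y)$. The equality $q(2R)=\kappa z(2R)$ says that $\operatorname{Log}u=\Lambda(\tau)$, where
$$4\Lambda(\tau)=-2\operatorname{Log}(1-8\tau+4\tau^2)+G(g(\tau)).\tag{6}$$
We have $G\in32\mathbb Z_2\langle y\rangle$ and $G(1)=0$, so $G(g(\tau))=O(32\tau)$. Since $\operatorname{Log}(1-8\tau+4\tau^2)=-8\tau+O(32\tau)$, the lemma follows. ∎

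**Proposition 6.** *If $\operatorname{rank}E^{(1)}_D(\mathbb Q)\le1$ or $\operatorname{rank}E^{(0)}_D(\mathbb Q)\le2$, there is at most one normalized progression over $\mathbb Q(\sqrt D)$.*

*Proof.* **First case: $\operatorname{rank}E^{(1)}_D(\mathbb Q)\le1$.** Take $E=E^{(1)}$ and $d=D$. Reversing a normalized progression gives the point
$$R'=\left(\frac{6e^2}{a^2},\frac{24ecw\sqrt D}{a^3}\right)\in E_D^{(1)}(\mathbb Q).$$
Replacing $v$ by $-v$ in (5) shows that $2R'\in\Gamma$, with $\mu(2R')=(u^2+8uv+4v^2)^2$ and $\xi(2R')=4g(-\tau)$. The series $\Phi$ and $Z$ do not depend on $d$, so Lemma 5 and (6) give
$$q(2R')-\kappa z(2R')=4\Lambda(\tau)-4\Lambda(-\tau).$$

Write $\Lambda=4\tau+8\tau\psi(t)$ with $\psi\in\mathcal R$. As $\psi(t)+\psi(-t)\in2\mathcal R$, the right side is $32\tau+O(64\tau)$. Since $z(2R')=4+O(16)$, we obtain
$$\frac{q(2R')}{z(2R')}=\kappa+8\tau(1+O(2)).$$
On a group of rank one, $q/z$ has the same value wherever it is defined. So the left side depends only on $D$, and by (4) it determines $\tau$.

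**Second case: $\operatorname{rank}E^{(0)}_D(\mathbb Q)\le2$.** Take $E=E^{(0)}$ and $d=D$. Given a normalized progression, choose the sign of $e$ so that $a\equiv e\pmod4$, and put $A_3^{1/2}=w\sqrt D$. The points
$$U_0=\left(\frac{2a^2}{A_3},\frac{6abc}{A_3^{3/2}}\right),\qquad V_0=\left(\frac{-2c^2}{A_3},\frac{2bce}{A_3^{3/2}}\right)$$
lie in $E_D^{(0)}(\mathbb Q)$. Indeed, $(x+1,x+4)$ equals $(3b^2,6c^2)/A_3$ at $U_0$ and $(-b^2,2e^2)/A_3$ at $V_0$. Put
$$U=2U_0+(0,0),\qquad V=2V_0+(0,0),\qquad W=U+V=2(U_0+V_0).$$

*The abscissas.* Translation by $(0,0)$ sends $x$ to $4/x$, so (3) gives
$$\xi(U)=\frac{v^2(u-v/2)^2}{A_0A_1A_2A_3},\qquad \xi(V)=\frac{v^2(u+v/2)^2}{A_1A_2A_3A_4}.\tag{7}$$
These fractions are in lowest terms by Lemma 3, because $2u-v=A_0+A_3=A_1+A_2$ and $2u+v=A_1+A_4=A_2+A_3$. Their numerators are divisible by $12$, so $U$, $V$ and hence $W$ lie in $\Gamma$.

Let $r=(a-e)^2/4$ and $s=u^2-ur+r^2$. Then $4\mid r$, $ae=u-2r$, $r(u-r)=v^2$, $\gcd(r,u)=1$ and $s=A_1A_3$. The line through $U_0$ and $V_0$ meets $x=0$ at $y=ac(3u+ae)/(bA_3^{3/2})$. The square of this number is the product of the abscissas of the three points of $E$ on the line. Hence $x=x(U_0+V_0)$ satisfies
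$$x=-\frac{(2u-r)^2}{s},\quad x+1=-\frac{3u(u-r)}s,\quad x+4=\frac{3r^2}s,\quad x^2-4=\frac{12m}{s^2},$$
where $m=u^2(u-r)^2-r^4/4$. By (3),
$$\xi(W)=\frac{u\,r^2(u-r)(u-r/2)^2s}{m^2}.\tag{8}$$

This fraction is also in lowest terms. The integer $m$ is odd. An odd prime dividing $ur(u-r)$ divides exactly one of the two terms of $m$, and this covers the prime $3$. Modulo any other odd prime factor of the numerator we have $r\equiv2u$ or $u(u-r)\equiv-r^2$. Then $m\equiv-3u^4$ or $m\equiv3r^4/4$, and neither is zero.

*The values of $q$ and $z$.* By (7) and Lemma 5,
$$q(U)=4\Lambda+\operatorname{Log}\bigl((1-2\tau)(1-\tau^2)\bigr)+O(\tau^4)=-2\tau+O(8\tau),$$
and similarly $q(V)=2\tau+O(8\tau)$.

Moreover $z(U)=f(\tau)$ and $z(V)=f(-\tau)$ for a fixed series $f=\tau^2+\tau^3+\cdots$ in $\tau^2\mathbb Z_2[[\tau/2]]$. Taking even and odd parts gives
$$z(U)+z(V)=2\tau^2+O(32\tau^2),\qquad z(U)-z(V)=2\tau^3+O(16\tau^3).$$

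The number $\rho=r/u$ is the root of $\rho(1-\rho)=\tau^2$ in $2\mathbb Z_2$, so $\rho=\tau^2+O(\tau^4)$. By (8) we get $z(W)=O(\tau^4)$ and
$$q(W)=8\Lambda+2\operatorname{Log}\bigl((1-\rho)^2-\rho^4/4\bigr)+O(\tau^8)=32\tau-4\tau^2+O(64\tau).$$

*The invariant.* Let $\epsilon$ be a variable. The Gram determinant of $q+\epsilon z$ on $U,V$, multiplied by $-4$, is a polynomial $\Delta-2\Theta\epsilon+\cdots$, where
$$\begin{aligned}
\Delta&=\bigl(q(V)-q(U)\bigr)^2-q(W)\bigl(2q(U)+2q(V)-q(W)\bigr),\\
\Theta&=q(W)\bigl(z(U)+z(V)-z(W)\bigr)+\bigl(q(V)-q(U)\bigr)\bigl(z(U)-z(V)\bigr)+z(W)\bigl(q(U)+q(V)\bigr).
\end{aligned}$$
Since $q(W)=O(32\tau)$, we have $\Delta=16\tau^2(1+O(2))$. Up to $O(128\tau^3)$, the three summands of $\Theta$ are $64\tau^3-8\tau^4$, $8\tau^4$ and $0$. Therefore
$$\Theta/\Delta=4\tau(1+O(2)).\tag{9}$$

As $\Delta\neq0$, the points $U$ and $V$ are independent. By the rank hypothesis they form a basis of $\Gamma\otimes\mathbb Q$. A change of basis multiplies $\Delta$ and $\Theta$ by the same factor, so $\Theta/\Delta$ depends only on $D$. By (9) and (4), it determines $\tau$. ∎

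This proves Theorem 1(i).

## 5. The class group condition

Let $r_4(D)$ be the $4$-rank of the narrow class group of $\mathbb Q(\sqrt D)$. Call a positive divisor $d$ of $D$ *admissible* if, for each prime $p\mid D$, one of $d$ and $D/d$ is a square in $\mathbb Q_p$. Since all these primes are $1$ modulo $4$, the theorem of Rédei and Reichardt [RR] says that there are exactly $2^{r_4(D)+1}$ admissible divisors.

**Proposition 7.** *If $D>1$ is square-free and all its prime factors are $1$ modulo $24$, then*
$$\operatorname{rank}E_D^{(0)}(\mathbb Q)\le2+2r_4(D).$$

*Proof.* Use the model $y^2=x(x+D)(x+4D)$. The descent map $(x,x+D)$ embeds $E_D^{(0)}(\mathbb Q)/2E_D^{(0)}(\mathbb Q)$ in $(\mathbb Q^*/\mathbb Q^{*2})^2$; see [Si1, Proposition X.1.4]. Each element of the image is uniquely of the form $(\epsilon_1d_1,\epsilon_2d_2)$, with $\epsilon_i\in\{\pm1,\pm2,\pm3,\pm6\}$ and $d_i$ a positive divisor of $D$.

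Let $p\mid D$. Then the $\epsilon_i$ are squares in $\mathbb Q_p$. The local image has order $4$, so it is generated by the images $(1,D)$ and $(D,1)$ of the points $(0,0)$ and $(-D,0)$. Hence $d_1$ and $d_2$ are admissible.

Over $\mathbb R$, $\mathbb Q_2$ and $\mathbb Q_3$, the numbers $D,d_1,d_2$ are squares. So over each of these fields $(\epsilon_1,\epsilon_2)$ is the class of $(x,x+1)$ for a point of $y^2=x(x+1)(x+4)$ with $y\neq0$. This equation shows that:

- over $\mathbb R$, the numbers $x$ and $x+1$ have the same sign;
- over $\mathbb Q_2$, the valuation of $x+1$ is even;
- over $\mathbb Q_3$, the valuation of $x$ is even.

Thus $(\epsilon_1,\epsilon_2)$ lies in the group of order $8$ generated by $(-1,-1)$, $(2,1)$ and $(1,3)$. The pair $(1,3)$ does not occur: if $x+1$ has odd valuation in $\mathbb Q_3$, then $x\equiv-1\pmod3$ is not a square. The pairs that occur form a subgroup, so there are at most four.

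Therefore $2^{\operatorname{rank}+2}\le4\cdot4^{r_4(D)+1}$. ∎

Propositions 6 and 7 prove Theorem 1(ii). By [GJX, §8], the only $D<10^{13}$ with a progression are the primes $409$ and $4688329$. So we can complete the classification in that range.

**Corollary 8.** *Up to equivalence, there are exactly two progressions over the fields $\mathbb Q(\sqrt D)$ with $D<10^{13}$, namely*
$$7^2,\ 13^2,\ 17^2,\ 409,\ 23^2\qquad\text{and}\qquad 4183^2,\ 3637^2,\ 2993^2,\ 4688329,\ 647^2 .$$

The criterion also applies to composite values. For example, [GJX, Table 1] gives the prime factorization $D_3=457\cdot548240447113$. The second factor is congruent to the non-residue $-20$ modulo $457$, so $r_4(D_3)=0$.

## 6. Large values of $D$

We now show that two progressions over one field force $D$ to be very small compared with the terms of the larger one.

We work on $E^{(1)}$, which has discriminant $36864$, $j=21952/9$ and $b_2=32$. In our normalization, Silverman's estimate [Si2, Theorem 1.1] states that every algebraic point $S$ satisfies
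$$-\tfrac1{12}h(j)-\theta-1.946\le\hat h(S)-h(x(S))\le\theta+2.14,$$
where $\theta=\frac16\log36864+\frac16\log|j|+\log(b_2/12)+\log2<4.8$. Hence
$$|\hat h(S)-h(x(S))|<8.\tag{10}$$
From $x(5P)=6\cdot4183^2/647^2$ we get $0.4<\hat h(P)<1.1$. Applying (10) to the point (1) gives
$$\bigl|\log H_n-(2n+1)^2\hat h(P)\bigr|<10,\qquad\text{so}\qquad\log H_n>n^2-10.\tag{11}$$

**Proposition 9.** *For $1\le m<n$ we have $\log\gcd(D_m,D_n)\le20n+26$.*

*Proof.* Let $K=\mathbb Q(\sqrt{-6})$ and $Q=(-18,24\sqrt{-6})\in E^{(1)}(K)$. Then $x(2Q)=-169/24$, so $\hat h(Q)<3.3$ by (10). By (3), each further doubling lowers the $2$-adic valuation of the abscissa by $2$, so $Q$ has infinite order. Conjugation fixes $P$ and negates $Q$. Hence $P$ and $Q$ are independent, and they are orthogonal for $\hat h$.

Put $k=2m+1$ and $l=2n+1$, and let $p$ be a prime dividing $D_m$ and $D_n$. By Lemma 3, $p$ splits in $K$ and is a prime of good reduction. The point (1) satisfies $x(R)+18=24A_3/A_4$, so
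$$x(kP)\equiv x(lP)\equiv-18\pmod p .$$
Thus $(l+k)P$ or $(l-k)P$ reduces to the origin modulo $p$. Also, $kP\equiv Q\pmod{\mathfrak p}$ for one of the two primes $\mathfrak p$ above $p$, which we fix.

Write $\gcd(D_m,D_n)=D_+D_-$, where $(l\pm k)P$ reduces to the origin modulo every prime factor of $D_\pm$. Choose a sign and put $M=l\pm k$. By the pigeonhole principle there are integers $i_1,i_2$, not both zero, with
$$|i_1|,|i_2|\le\sqrt M,\qquad i_1+i_2k\equiv0\pmod M .$$
The point $S=i_1P+i_2Q$ is non-zero, and $\hat h(S)\le M(\hat h(P)+\hat h(Q))\le5M$.

For every $p\mid D_\pm$, the point $S$ is congruent modulo $\mathfrak p$ to $(i_1+i_2k)P$, hence to the origin. So $\mathfrak p^2$ divides the denominator of $x(S)$. As $\mathfrak p$ has norm $p$ and $[K:\mathbb Q]=2$, it follows that
$$\log D_\pm\le h(x(S))\le5(l\pm k)+8 .$$
Adding the two inequalities gives the bound $10l+16=20n+26$. ∎

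The pigeonhole step is the elliptic analogue of a familiar way of bounding $\gcd(x^m-y,x^n-y)$ for fixed integers $x,y$. For an inequality in the opposite direction we use the following result.

**Theorem 10** ([AAC], as stated in [Wu, §2.3, (3)]). *Let $F\in\mathbb Q[x,y]$ be absolutely irreducible of degree at most $\delta$, defining a curve of geometric genus at least $2$. Suppose that every coefficient of $F$ has logarithmic height at most $\eta$. Then every rational zero of $F$ satisfies*
$$\max(h(x),h(y))\le(15\delta)^{2\cdot10^9}(1+\eta)+(15\delta)^{4\cdot10^{16}}.$$

*Proof of Theorem 1(iii).* A normalized progression satisfies
$$a^2+e^2=2c^2,\qquad 3a^2+e^2=4b^2,\qquad a^2+3e^2=4Dw^2 .$$
So $(a/e,\,4bcw/e^3)$ is a rational point on the genus $2$ curve
$$2Dy^2=(x^2+1)(3x^2+1)(x^2+3).$$
Apply Theorem 10 with $\delta=6$ and $\eta=\log2D$. With $C_1=90^{2\cdot10^9}$ and $C_2=90^{4\cdot10^{16}}$, and using (11), we obtain
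$$n^2-10<\log H_n=2h(a/e)\le2C_1(1+\log2D_n)+2C_2.\tag{12}$$

Suppose that $\mathbb Q(\sqrt D)$ contains two inequivalent progressions. Then $D=D_m=D_n$ for some $m<n$. Proposition 9 gives $\log D\le20n+26$, so by (12)
$$n^2<2C_1(20n+28)+2C_2+10 .$$
Put $n_0=10^{4\cdot10^{16}}$. Since $C_1<10^{-10}n_0$ and $C_2<10^{-10}n_0^2$, this forces $n<n_0/100$. Hence $\log D\le20n+26<n_0$. ∎

The proof shows that $D_n$ differs from all its predecessors once $n\ge n_0$. In particular, the number of progressions over a quadratic field is bounded by an absolute constant.

## 7. Counting the fields, and open problems

The new ingredient in Theorem 2 is the distinctness of the $D_n$, which gives the lower bound. The use of $abc$ through a Belyi map goes back to Elkies [El]; see Granville [Gr] for families of twists.

*Proof of Theorem 2.* By (11) we have $D_n\le H_n\le X$ whenever $(2n+1)^2\hat h(P)\le\log X-10$. The $D_n$ with $n\ge n_0$ are distinct, so $\mathcal N(X)\ge\gamma\sqrt{\log X}-O(1)$. On the other hand, (12) shows that $D_n\le X$ implies $n\ll\sqrt{\log X}$.

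For the last assertion we use the identity
$$A_0A_4\left(u^2+\frac{v^2}2\right)^2+\frac{27}{4}u^2v^4=A_1^3A_3^3 .$$
By Lemma 3 its three terms are coprime positive integers. The right side is at least $(H_n/4)^6$. The radical of the product of the three terms is at most
$$|abce\,v|\left(u^2+\frac{v^2}2\right)D_n|w|\le2H_n^{11/2}D_n^{1/2}.$$
The $abc$ inequality therefore gives $D_n\gg_\varepsilon H_n^{1-\varepsilon}$ for every $\varepsilon>0$. By (11), $\log D_n\sim4n^2\hat h(P)$. Hence $\mathcal N(X)\le(\gamma+o(1))\sqrt{\log X}$. ∎

Two questions from [GJX] are not fully settled.

The first is uniqueness in every quadratic field. By Theorem 1 and Corollary 8, a counterexample would have to satisfy
$$10^{13}<D<\exp\bigl(10^{4\cdot10^{16}}\bigr),\quad r_4(D)\ge1,\quad\operatorname{rank}E_D^{(0)}(\mathbb Q)\ge3,\quad\operatorname{rank}E_D^{(1)}(\mathbb Q)\ge2 .$$
This is a finite problem, but it is far too large for a direct search.

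The second is the guess that $D_n<D_{n+1}$ for all $n$. The last proof reduces it, for large $n$, to a sharper form of $abc$. Robert, Stewart and Tenenbaum [RST] conjecture that the factor $N^\varepsilon$, where $N$ is the radical, can be replaced by $\exp\bigl(O(\sqrt{\log N/\log\log N})\bigr)$. This would give $\log D_n=(2n+1)^2\hat h(P)+o(n)$, so the sequence would be eventually increasing.

## References

[AAC] Alpöge, Anonymous and Claude, Project 11 (`abc-roth-subspace-class-groups`), repository `AndrewVSutherland/alpoge-anon-claude`; cited through [Wu].

[BD] J. S. Balakrishnan and N. Dogra, *Quadratic Chabauty and rational points I: p-adic heights*, Duke Math. J. 167 (2018).

[Bi] F. Bianchi, *Quadratic Chabauty for (bi)elliptic curves and Kim's conjecture*, Algebra Number Theory 14 (2020), 2369–2416.

[El] N. D. Elkies, *ABC implies Mordell*, Int. Math. Res. Not. (1991).

[GJ] E. González-Jiménez, *Squares in arithmetic progression over quadratic extensions of number fields*, arXiv:2602.03251.

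[GJT] E. González-Jiménez and N. X. Tho, *Squares in arithmetic progression over certain non-primitive quartic number fields*, arXiv:2602.01380.

[GJX] E. González-Jiménez and X. Xarles, *Five squares in arithmetic progression over quadratic fields*, Rev. Mat. Iberoam. 29 (2013), 1211–1238; arXiv:0909.1663.

[Gr] A. Granville, *Rational and integral points on quadratic twists of a given hyperelliptic curve*, Int. Math. Res. Not. (2007).

[PR] B. Perrin-Riou, *Hauteurs p-adiques*, Séminaire de Théorie des Nombres, Paris 1982–83, Progr. Math. 51, Birkhäuser, 1984.

[RR] L. Rédei and H. Reichardt, *Die Anzahl der durch 4 teilbaren Invarianten der Klassengruppe eines beliebigen quadratischen Zahlkörpers*, J. Reine Angew. Math. 170 (1934).

[RST] O. Robert, C. L. Stewart and G. Tenenbaum, *A refinement of the abc conjecture*, Bull. London Math. Soc. 46 (2014).

[Si1] J. H. Silverman, *The Arithmetic of Elliptic Curves*, Graduate Texts in Mathematics 106, Springer.

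[Si2] J. H. Silverman, *The difference between the Weil height and the canonical height on elliptic curves*, Math. Comp. 55 (1990), 723–743.

[Wu] Z. Wu, *An explicit height bound for integer Büchi quintuples*, arXiv:2612.33538.

[Xa] X. Xarles, *Squares in arithmetic progression over number fields*, J. Number Theory 132 (2012), 379–389.
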